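\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\boldmath The KSS bound and the WGC at every derivative order in charged AdS$_{d+2}$ and hyperscaling violating black branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine how the KSS viscosity bound and the weak gravity conjecture (WGC) are related for corrections of arbitrarily high derivative order. The correction is any parity-even combination of contractions of $n\geq1$ Weyl tensors and $2k$ field strengths, with $n$ and $k$ fixed, treated to first order on charged AdS$_{d+2}$ and hyperscaling violating black branes. The extremal mass and the full temperature dependence of $\eta/s$ depend on the correction through only two numbers. For dynamical exponent $z=1$ and constant couplings, we prove that the KSS bound, imposed at all temperatures, implies the WGC. The only exception is the known Weyl-squared term. The implication is quantitative: the extremal mass drops by at least an explicit multiple of the extremal value of $4\pi\eta/s-1$. It extends to a range of $z>1$. It also extends to spherical black holes of every size, including the asymptotically flat limit, exactly when $d\geq5$. For even $n\geq4$, every correction that shifts the extremal mass violates the KSS bound in a window of temperatures. This includes the type IIB Weyl$^4$ invariant, which raises $\eta/s$ both at zero charge and at extremality.}

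\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:1}

An effective theory of gravity lies in the landscape if it has a UV completion, and in the swampland otherwise \cite{Vafa}. The weak gravity conjecture (WGC) is one proposed test \cite{AMNV}. Its black hole form \cite{KMP} requires that higher-derivative corrections do not raise the extremal mass at fixed charge,
\begin{equation}\label{eq:wgc}
\delta M\big|_{Q,\,T=0}\leq0 .
\end{equation}
We use the name WGC in this sense only, and follow \cite{CLS,AG} in applying it to black branes. A second test comes from hydrodynamics. It is the bound of Kovtun, Son and Starinets (KSS) on the ratio of shear viscosity to entropy density \cite{KSS},
\begin{equation}\label{eq:kss}
\frac{\eta}{s}\geq\frac1{4\pi}.
\end{equation}
Einstein gravity saturates it, and curvature corrections can violate it \cite{KP}. The question is whether either inequality says anything about the other.

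So far this has been studied one model at a time. In five dimensions, Cremonini, Liu and Szepietowski found four-derivative examples, among them the Weyl-squared term, for which the two inequalities require opposite signs \cite{CLS}. Pal found that they require the same sign for the coupling of the Riemann tensor to two field strengths \cite{Pal}. Amsel and Gorbonos added two cubic curvature terms, found larger regions where both hold, and left the Maxwell corrections open \cite{AG}. Both tests were applied to electromagnetic quasi-topological theories in \cite{Cano}.

Our starting point is the paper of Naghd Mezerji and Sadeghi \cite{NS}. They considered eight couplings with up to eight derivatives on a hyperscaling violating brane with $d=5$, $z=1$, $\theta=4.5$. They reported that the two conjectures are consistent near extremality for all couplings but one, and suggested that a relationship between them may exist.

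Here we establish such a relationship at every derivative order. We consider the corrections
\begin{equation}\label{eq:W}
W_{n,k}=\text{any real linear combination of full metric contractions of } C^{\,n}F^{\,2k},
\end{equation}
where $C$ is the Weyl tensor and $F$ is the field strength. For $k=0$ this is the general parity-even Weyl polynomial with $2n$ derivatives. Under the conditions stated in section \ref{sec:2}, Theorem \ref{thm} gives the exact set of couplings allowed by each conjecture, and shows that
\begin{equation}\label{eq:main}
\text{KSS at all }T\quad\Longrightarrow\quad
\frac{\delta M}{M_0}\;\leq\;-c\left(\frac{4\pi\eta}{s}-1\right)_{T\to0}\leq\;0 ,
\end{equation}
with an explicit constant $c>0$. This cannot be seen near extremality alone. The Weyl curvature at the horizon has opposite signs for the neutral and the extremal brane, so it vanishes at an intermediate temperature. The KSS bound near that temperature supplies the missing inequality.

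The methods are standard. The mass comes from the on-shell action \cite{RS,GP,HMLP}, and the viscosity from the membrane argument \cite{IL}. Paulos gave a horizon formula for $\eta$ in general curvature Lagrangians \cite{Paulos}. Explicit five-dimensional formulas are known for the type IIB Weyl$^4$ term at zero charge \cite{BCE}, and for four-derivative and Gauss-Bonnet type couplings at finite charge \cite{MPS,BCMT}. What we add is the closed form for all $n$, $k$ and $d$, and the theorem that follows from it.

Section \ref{sec:2} describes the action and the background. Section \ref{sec:3} computes the extremal mass, and section \ref{sec:4} computes $\eta/s$. Section \ref{sec:5} proves the theorem and applies it at four, six and eight derivatives. Section \ref{sec:6} discusses its limits.

\section{The Einstein-Maxwell-Dilaton action with Weyl corrections}
\label{sec:2}

We take
\begin{equation}\label{eq:action}
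S=\frac1{16\pi G}\int d^{d+2}x\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2+V_0e^{\upsilon\phi}-\tfrac14\sum_{i=1}^2e^{\lambda_i\phi}F_i^2+\epsilon\,\mathcal O\Big],
\qquad \mathcal O=e^{\zeta\phi}\,W_{n,k},
\end{equation}
where the field strength in $W_{n,k}$ is $F=e^{\lambda_2\phi/2}F_2$. The parameter $\epsilon$ is positive, and all signs are carried by $W_{n,k}$. Every statement below is classical and of first order in $\epsilon$. As usual, the corrected brane is taken to be a smooth deformation of the uncorrected one, with a regular horizon and the same boundary sources.

Put $d_\theta=d-\theta$, $\nu=d_\theta+z$ and $\chi=r_h/r$. At $\epsilon=0$ the charged brane is \cite{AOY}
\begin{equation}\label{eq:bg}
\begin{split}
&ds^2=\rho^2\big(d\tilde s^2+d\vec x^{\,2}\big),\qquad \rho=r^{1-\theta/d},\qquad d\tilde s^2=-r^{2z-2}f\,dt^2+\frac{dr^2}{r^4f},\\
&f=1-(1+q)\chi^\nu+q\chi^{2\nu-2},\qquad e^\phi=r^\xi,\qquad \xi^2=2d_\theta(z-1-\theta/d),\\
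&E^2\equiv-\tfrac12F^2=2d_\theta(\nu-2)\,q\,r^{2\theta/d}\chi^{2\nu-2},\qquad F_{1\,rt}=\sqrt{2(z-1)\nu}\;r^{\nu-1}.
\end{split}
\end{equation}
The constants are $V_0=\nu(\nu-1)$, $\upsilon\xi=2\theta/d$, $\lambda_1\xi=-2(d_\theta+\theta/d)$ and $\lambda_2\xi=2(z-1-\theta/d)$. For $z=1$, $\theta=0$ we drop $\phi$ and $F_1$, and (\ref{eq:bg}) is the Reissner-Nordstr\"om AdS$_{d+2}$ brane. The temperature is
\begin{equation}
T=\frac{\nu r_h^z}{4\pi}\,\tau,\qquad \tau=1-\frac{\nu-2}{\nu}\,q .
\end{equation}
Thus $\tau=0$ is the extremal brane and $\tau=1$ is the neutral one. The radial weight of the correction is
\begin{equation}\label{eq:Xi}
\Xi\equiv e^{\zeta\phi}E^{2k}r^{2(n-1)\theta/d}=\Xi_h\chi^\kappa,\qquad
\kappa=2k(\nu-1)-\frac{2(n+k-1)\theta}{d}-\zeta\xi ,
\end{equation}
with $\Xi_h>0$ for $\tau<1$. We impose two conditions.
\begin{itemize}
\item[(A)] $d\geq2$, $\;z\geq1$, $\;\theta\leq d(z-1)$, $\;\nu>2$, and $\sigma\equiv2d_\theta+4-5z>0$.
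\item[(B)] Either $\kappa>\nu$, or else $z=1$, $n\geq3$ and $\kappa\geq0$.
\end{itemize}
Condition (A) ensures that the fields are real and that an extremal limit exists. Its last inequality is an additional upper limit on $z$. Condition (B) makes the correction decay faster than the mass term. For $z=1$ and $\zeta=0$, both hold for all $d\geq2$, all $\theta\leq0$ and every nonzero $W_{n,k}$ with $n\geq1$, except $C^2\equiv C_{\alpha\beta\gamma\delta}C^{\alpha\beta\gamma\delta}$. The point $d=5$, $z=1$, $\theta=4.5$ used in \cite{NS} has $\xi^2<0$, and $q<0$ at extremality. It is not a real solution, so we do not compare numbers there.

We write the corrections with Weyl tensors because Ricci tensors can be removed by a field redefinition. For $z=1$, $\theta=0$ this turns any parity-even polynomial in the Riemann tensor and $F$ into a sum of terms $W_{n,k}$ with $n\geq0$. With a running dilaton it also produces terms containing $\partial\phi$ or $F_1$, which we do not treat.

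\paragraph{The Weyl tensor.}
Up to scale there is one traceless curvature tensor invariant under $O(1,1)\times O(d)$. In an orthonormal frame it has the diagonal form $C^{\alpha\beta}{}_{\gamma\delta}=c_{\alpha\beta}(\delta^\alpha_\gamma\delta^\beta_\delta-\delta^\alpha_\delta\delta^\beta_\gamma)$, with
\begin{equation}\label{eq:c}
c_{tr}=\frac{d-1}{d+1}\,w,\qquad c_{ti}=c_{ri}=-\frac{d-1}{d(d+1)}\,w,\qquad c_{ij}=\frac{2}{d(d+1)}\,w .
\end{equation}
The projection onto (\ref{eq:c}) of a curvature tensor with sectional curvatures $K_{\alpha\beta}$ has amplitude
\begin{equation}\label{eq:proj}
w=K_{tr}-\frac1d\sum_i(K_{ti}+K_{ri})+\frac{2}{d(d-1)}\sum_{i<j}K_{ij}.
\end{equation}
By conformal invariance, the Weyl tensor of (\ref{eq:bg}) is (\ref{eq:c}) with $w=\tilde K/\rho^2$, where $\tilde K$ is the Gaussian curvature of $d\tilde s^2$. With a dot denoting $r\partial_r$,
\begin{equation}\label{eq:Om}
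w=r^{2\theta/d}\,\Omega,\qquad \Omega=-\tfrac12\big[\ddot f+(3z-2)\dot f+2z(z-1)f\big].
\end{equation}
The function $f$ obeys $\ddot f+(3\nu-2)\dot f+2\nu(\nu-1)(f-1)=0$, so
\[
\Omega=-\nu(\nu-1)+\tfrac32d_\theta\dot f+d_\theta(\nu+z-1)f .
\]
At the horizon $f=0$ and $\dot f=\nu\tau$, which gives
\begin{equation}\label{eq:hor}
\Omega_h=\tfrac32d_\theta\nu\,(\tau-\tau_*),\qquad
\dot\Omega_h=-3d_\theta\Omega_h+\tfrac12d_\theta\sigma\nu\tau,\qquad
\tau_*=\frac{2(\nu-1)}{3d_\theta}.
\end{equation}
Condition (A) implies $d_\theta>2(z-1)$, and hence $0<\tau_*<1$. For $z=1$ we have $\tau_*=2/3$ for all $d$ and $\theta$.

\paragraph{Two numbers for each correction.}
Let $e_i=(1,-1,0,\dots,0)$, and deform (\ref{eq:c}) by $c_{ti}\to c_{ti}+e_iX$ and $c_{ri}\to c_{ri}-e_iX$. The tensor stays traceless. Exchanging $x_1$ and $x_2$ reverses $X$, so by homogeneity
\begin{equation}\label{eq:ab}
W_{n,k}=E^{2k}\big(a\,w^n+2b\,w^{n-2}X^2+O(X^4)\big).
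\end{equation}
This defines two numbers $a$ and $b$, both linear in the couplings, with $b=0$ for $n=1$. We also put
\begin{equation}
A=\frac{n(d+1)}{d-1}\,a .
\end{equation}

\section{The weak gravity conjecture}
\label{sec:3}

\subsection{The mass from the on-shell action}

The two-derivative Euclidean action is stationary under deformations that preserve the temperature and the boundary sources. The first-order shift of the grand potential is therefore the correction evaluated on the uncorrected solution \cite{RS,HMLP}. By a Legendre transformation, this equals the shift of the mass at fixed entropy and charge. At $T=0$ it is the shift of the extremal mass \cite{GP}. Per unit volume,
\begin{equation}\label{eq:dM}
\delta M=-\frac{\epsilon}{16\pi G}\int_{r_h}^\infty dr\sqrt{-g}\;\mathcal O
=-\frac{\epsilon\,a}{16\pi G}\int_{r_h}^\infty dr\;r^{\nu-1}\,\Xi\,\Omega^n .
\end{equation}
The function $\Omega$ is bounded, and it is $O(r^{-\nu})$ when $z=1$. Condition (B) then gives $\Xi\Omega^{n-1}=o(r^{-\nu})$. The integral converges, the asymptotic metric is not corrected, and the surface terms of $\mathcal O$ vanish at infinity.

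\subsection{The ratio $M/Q$}

The first law, with $s=r_h^{d_\theta}/4G$, gives the uncorrected mass $M_0=d_\theta(1+q)r_h^\nu/16\pi G$. At extremality $q=\nu/(\nu-2)$, and $\Omega_h$ equals $\Omega_0\equiv-\nu(\nu-1)$. Since the charge is fixed, the relative change of $M/Q$ is
\begin{equation}\label{eq:MQ}
\frac{\delta M}{M_0}=\epsilon\,a\,\Xi_h\,\Omega_0^{\,n-1}\,\frac{\nu(\nu-2)}{2d_\theta}\,I,
\qquad I=\int_0^1d\chi\;\chi^{\kappa-\nu-1}\Big(\frac{\Omega}{\Omega_0}\Big)^n .
\end{equation}
The extremal profile has $f\geq0$ and $\dot f\geq0$. With $u=\chi^{\nu-2}$, equation (\ref{eq:Om}) therefore gives
\begin{equation}
\frac{\Omega}{\Omega_0}\geq\frac{\ddot f+\dot f}{2\nu(\nu-1)}=\frac{2\nu-3}{\nu-2}\,\chi^\nu(u-u_0),\qquad u_0=\frac{\nu-1}{2\nu-3},
\end{equation}
with equality for $z=1$. For $z=1$ it follows that
\begin{equation}\label{eq:J}
I=\frac{(2\nu-3)^n}{(\nu-2)^{n+1}}\,J_n(p,u_0),\qquad
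J_n(p,u_0)=\int_0^1u^{p-1}(u-u_0)^n\,du,\qquad p=\frac{\kappa+(n-1)\nu}{\nu-2}.
\end{equation}
For $z>1$ and odd $n$, the same expression is a lower bound on $I$. The integrand changes sign when $n$ is odd, so the following statement needs a proof, which is given in appendix \ref{app:A}.

\begin{lemma}\label{lem1}
Under (A) and (B), $I>0$ for every $n\geq1$.
\end{lemma}

For $z=1$, $\theta=0$ the same theory has spherical black holes, with $-g_{tt}=g^{rr}=N=1+r^2-m\chi^{d-1}+\bar q\chi^{2d-2}$. Extremality fixes $m=2+\frac{2d}{d-1}r_h^2$ and $\bar q=1+\frac{d+1}{d-1}r_h^2$, so $m\leq2\bar q$. The Weyl tensor is again (\ref{eq:c}), and $E^2\propto\chi^{2d}$. From (\ref{eq:proj}), with $u=\chi^{d-1}$,
\begin{equation}\label{eq:sph}
\begin{split}
w&=-\frac{N''}2+\frac{N'}r+\frac{1-N}{r^2}=-\frac{d(2d-1)\bar q}{r_h^2}\,\chi^{d+1}(u-\bar u_0),\\
\bar u_0&=\frac{(d+1)m}{2(2d-1)\bar q}\leq\frac{d+1}{2d-1}.
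\end{split}
\end{equation}
The mass shift is thus a positive multiple of $-(-1)^na\,J_n(p,\bar u_0)$, with the same $a$ and $p$ as for the brane. The asymptotically flat black hole is the limit $r_h\to0$, which saturates the bound on $\bar u_0$. In general, small and large AdS black holes constrain the couplings differently \cite{Aalsma}. For our corrections the constraints agree in high enough dimension, as appendix \ref{app:A} shows.

\begin{lemma}\label{lem2}
Let $z=1$, $\theta=0$ and $d\geq5$, and assume (B). Then $J_n(p,\bar u_0)>0$ for every $n\geq1$ and every $r_h\geq0$.
\end{lemma}

\section{Hydrodynamics}
\label{sec:4}

\subsection{The shear mode}

We use the Kubo formula $\eta=-\lim_{\omega\to0}\omega^{-1}\mathrm{Im}\,G^R_{12,12}(\omega)$. After a rotation by $45^\circ$, the perturbation $h^1{}_2=2\psi(t,r)$ can be written as
\begin{equation}\label{eq:pert}
ds^2=\rho^2\Big(d\tilde s^2+\sum_ie^{2e_i\psi}dx_i^2\Big).
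\end{equation}
Rotational symmetry decouples it from the other modes. In this subsection Greek indices run over $t,r$ and are raised with $\tilde g$. Besides $\tilde K$, the metric in brackets has the frame curvature components
\begin{equation}\label{eq:curv}
\tilde R_{\alpha i\beta i}=-e_i\tilde\nabla_\alpha\tilde\nabla_\beta\psi-e_i^2\,\partial_\alpha\psi\,\partial_\beta\psi,\qquad
\tilde R_{ijij}=-e_ie_j(\tilde\nabla\psi)^2 .
\end{equation}
The volume element and the matter Lagrangian do not depend on $\psi$. The two-derivative action therefore contributes $-2\rho^d\sqrt{-\tilde g}\,(\tilde\nabla\psi)^2$. This holds for any $\rho$ and $\tilde g$, including the corrected ones.

The correction contributes through its first and second derivatives with respect to $C$. Since $\mathcal O$ is even in $F$, both derivatives are invariant under $O(1,1)\times O(d)$ at every radius.

The first derivative is thus proportional to (\ref{eq:c}), and it sees only the change of $w$. By (\ref{eq:proj}) and (\ref{eq:curv}), this change is
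\[
\delta w=\Big(\frac2d+\frac{2}{d(d-1)}\Big)\frac{(\tilde\nabla\psi)^2}{\rho^2}=\frac{2}{d-1}\,\frac{(\tilde\nabla\psi)^2}{\rho^2}.
\]

The second derivative gives a boost-invariant quadratic form in $\tilde\nabla_\alpha\tilde\nabla_\beta\psi$. It is a combination of $(\tilde\Box\psi)^2$ and $U_{\alpha\beta}U^{\alpha\beta}$, where $U_{\alpha\beta}$ is the traceless part of $\tilde\nabla_\alpha\tilde\nabla_\beta\psi$. A diagonal $U_{\alpha\beta}$ produces exactly the deformation used in (\ref{eq:ab}), with $U_{\alpha\beta}U^{\alpha\beta}=2\rho^4X^2$. Hence
\begin{equation}\label{eq:S2}
\begin{split}
&S^{(2)}=\frac1{16\pi G}\int dt\,dr\sqrt{-\tilde g}\,\Big[-Z(\tilde\nabla\psi)^2+\epsilon H\,U_{\alpha\beta}U^{\alpha\beta}+\epsilon Y(\tilde\Box\psi)^2\Big],\\
&Z=2\rho^d\Big(1-\frac{\epsilon\,\partial_w\mathcal O}{d-1}\Big),\qquad H=\rho^{d-2}h,\qquad h=b\,e^{\zeta\phi}E^{2k}w^{n-2}.
\end{split}
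\end{equation}
Here $Y(r)$ is a smooth function whose value will not matter.

We reduce (\ref{eq:S2}) to two derivatives in two steps. First, up to a total derivative,
\begin{equation}
H\,U_{\alpha\beta}U^{\alpha\beta}\simeq\tfrac12H(\tilde\Box\psi)^2+\big[(\tilde\Box H-\tilde KH)\tilde g^{\alpha\beta}-\tilde\nabla^\alpha\tilde\nabla^\beta H\big]\partial_\alpha\psi\,\partial_\beta\psi .
\end{equation}
Second, the leading equation of motion is $\tilde\Box\psi+V=0$, with $V=d\,\partial^\alpha\!\ln\rho\;\partial_\alpha\psi$. The redefinition
\[
\psi\to\psi-\tfrac{\epsilon}{4}\,\rho^{-d}\big(Y+\tfrac12H\big)(\tilde\Box\psi-V)
\]
therefore replaces $(\tilde\Box\psi)^2$ by $V^2$. It is covariant with a smooth coefficient, so it preserves regularity on the future horizon. For $\kappa\geq0$ it also preserves the boundary value of $\psi$. The Lagrangian becomes $-\mathcal Z^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta\psi$, where
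\begin{equation}
\mathcal Z^{\alpha\beta}=\big[Z+\epsilon(\tilde KH-\tilde\Box H)\big]\tilde g^{\alpha\beta}+\epsilon\tilde\nabla^\alpha\tilde\nabla^\beta H-\epsilon d^2\big(Y+\tfrac12H\big)\,\partial^\alpha\!\ln\rho\;\partial^\beta\!\ln\rho .
\end{equation}
At the horizon the mixed components of the last term vanish, and $\tilde\nabla^\alpha\tilde\nabla_\beta H=\frac12\delta^\alpha_\beta\tilde\Box H$. So both $\mathcal Z^t{}_t$ and $\mathcal Z^r{}_r$ reduce there to
\begin{equation}
\mathcal Z_h=Z+\epsilon\big(\tilde KH-\tfrac12\tilde\Box H\big).
\end{equation}

\subsection{The ratio $\eta/s$}

The argument of \cite{IL} now applies. The momentum $\sqrt{-\tilde g}\,\mathcal Z^{rr}\partial_r\psi$ is independent of $r$ up to $O(\omega^2)$. For an ingoing wave it equals $-i\omega\mathcal Z_h\psi$ at the horizon, and this fixes $\eta$. The Wald entropy \cite{Wald} follows from $\partial R/\partial K_{tr}=2$ and $\partial w/\partial K_{tr}=1$. We obtain
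\begin{equation}
\eta=\frac{\mathcal Z_h}{32\pi G},\qquad s=\frac{\rho_h^d}{4G}\Big(1+\frac\epsilon2\,\partial_w\mathcal O\Big).
\end{equation}
The corrected area $\rho_h^d$ cancels in the ratio. Writing $4\pi\eta/s=1+\epsilon\Delta(\tau)$, we have
\begin{equation}\label{eq:Dgen}
\Delta=\Big[-\frac{d+1}{2(d-1)}\,\partial_w\mathcal O+\frac12wh-\frac14\rho^{-d}\,\tilde\Box H\Big]_{r=r_h},
\end{equation}
evaluated on the uncorrected brane. There $\partial_w\mathcal O=na\,\Xi\,\Omega^{n-1}$ and $H=b\,r^{d_\theta-2}\Xi\,\Omega^{n-2}$, and at the horizon $\tilde\Box H=r_h^2\dot f\dot H$. Inserting (\ref{eq:hor}) gives
\begin{equation}\label{eq:D}
\Delta(\tau)=\frac12\,\Xi_h\,\Omega_h^{\,n-1}\big[\,b\,P(v)-A\,\big],\qquad v=\frac{\nu\tau}{2\Omega_h},
\end{equation}
where
\begin{equation}\label{eq:P}
P(v)=1+Bv-(n-2)\,d_\theta\,\sigma\,v^2,\qquad B=\kappa+2+(3n-7)d_\theta .
\end{equation}
Although $v$ diverges at $\tau_*$, the function $\Delta$ is a polynomial in $\tau$.

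\section{The connection between the WGC and the KSS bound}
\label{sec:5}

We say that the KSS bound holds at all temperatures if $\Delta(\tau)\geq0$ for $0<\tau<1$. Let $v_1=1/(d_\theta+2-2z)>0$ be the value of $v$ at $\tau=1$. For $n\geq3$, let $P_*$ be the supremum of $P$ on $(-\infty,0)\cup(v_1,\infty)$. It is finite, and $P_*\geq P(0)=1$.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
Number of Weyl tensors & WGC & KSS at all temperatures\\
\hline
$n=1$ & $A\leq0$ & $A\leq0$\\
$n=2$ & $A\geq0$ & $0\leq b\leq A\leq(1+Bv_1)\,b$\\
$n=3,5,7,\dots$ & $A\leq0$ & $b\leq0$ and $A\leq P_*\,b$\\
$n=4,6,8,\dots$ & $A\geq0$ & $A=b=0$\\
\hline
\end{tabular}
\caption{\label{tab1}Necessary and sufficient conditions for each conjecture on the brane, under (A) and (B).}
\end{table}

\begin{theorem}\label{thm}
Let $n\geq1$ and $k\geq0$, and assume (A) and (B).
\begin{enumerate}
\item[(i)] The WGC, and the KSS bound at all temperatures, hold exactly for the couplings in table \ref{tab1}.
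\item[(ii)] If the KSS bound holds at all temperatures, then
\begin{equation}\label{eq:ineq}
\frac{\delta M}{M_0}\leq-\epsilon\,c\,\Delta(0)\leq0,\qquad c=\frac{(d-1)\,\nu(\nu-2)}{n(d+1)\,d_\theta}\,I>0 .
\end{equation}
The first inequality is saturated exactly when $b=0$. Moreover $\delta M<0$ unless $\Delta$ vanishes identically.
\item[(iii)] If $n\geq4$ is even and $(a,b)\neq(0,0)$, the KSS bound fails on an interval of $\tau$ with endpoint $\tau_*$.
\item[(iv)] Let $z=1$, $\theta=0$ and $d\geq5$. The KSS bound at all temperatures on the brane implies the WGC for extremal spherical black holes of every radius, including the asymptotically flat limit. This implication is false for $d=2,3,4$.
\end{enumerate}
\end{theorem}

\paragraph{Proof.}
(i) By (\ref{eq:MQ}), Lemma \ref{lem1} and $\Omega_0<0$, the WGC is equivalent to $(-1)^nA\geq0$. For the KSS bound we use (\ref{eq:D}). As $\tau$ runs over $(0,\tau_*)$, $\Omega_h$ is negative and $v$ covers $(-\infty,0)$. As $\tau$ runs over $(\tau_*,1)$, $\Omega_h$ is positive and $v$ covers $(v_1,\infty)$.

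For odd $n$ the bound reads $bP(v)\geq A$ on both intervals. If $n=1$, then $b=0$ and this is $A\leq0$. If $n\geq3$, then $P\to-\infty$ as $|v|\to\infty$, because $\sigma>0$. This forces $b\leq0$, and the bound becomes $A\leq P_*b$.

For even $n$ the bound reads $bP(v)\leq A$ for $v<0$, and $bP(v)\geq A$ for $v>v_1$. If $n=2$, then $P=1+Bv$, and $B=\kappa+2-d_\theta$ is positive by (B). The two conditions give the second row of the table. If $n\geq4$, the limit $v\to-\infty$ forces $b\geq0$, and the limit $v\to+\infty$ forces $b\leq0$. So $b=0$, and the two conditions then give $A=0$.

(ii) At extremality $v=0$, so $\Delta(0)=\frac12\Xi_h\Omega_0^{n-1}(b-A)$. Eliminating $a$ from (\ref{eq:MQ}) gives the identity
\begin{equation}\label{eq:identity}
\frac{\delta M}{M_0}=-\epsilon\,c\,\Big[\Delta(0)+\tfrac12\,\Xi_h\,|\Omega_0|^{n-1}\,(-1)^nb\Big].
\end{equation}
The KSS bound gives $\Delta(0)\geq0$ by continuity, and it gives $(-1)^nb\geq0$ in every row of the table. This proves (\ref{eq:ineq}) and its equality case. If $\delta M=0$, both terms in the bracket vanish, so $a=b=0$.

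(iii) Close to $\tau_*$, the factor $bP(v)-A$ has the same sign on both sides. This is the sign of $-b$ if $b\neq0$, and of $-A$ otherwise. The factor $\Omega_h^{n-1}$ changes sign at $\tau_*$, so $\Delta$ does too.

(iv) The KSS bound gives $(-1)^na\geq0$, so Lemma \ref{lem2} proves the first claim. For the second, consider the asymptotically flat limit. The correction $C_{\alpha\beta\gamma\delta}F^{\alpha\beta}F^{\gamma\delta}$ has $A=-4$ and obeys the KSS bound. It raises the mass for $d=2$ and $d=3$, since $J_1(4,1)=-\frac1{20}$ and $J_1(3,\frac45)=-\frac1{60}$. For $d=4$, appendix \ref{app:B} provides a cubic Weyl term with $b=0$ and $a<0$, which obeys the KSS bound. It raises the mass because
\[
7^3J_3\big(\tfrac{10}3,\tfrac57\big)=3\Big(\frac{343}{19}-\frac{735}{16}+\frac{525}{13}-\frac{125}{10}\Big)=-\frac{3}{3952}.
\]
This completes the proof.

\medskip
Near extremality alone, $(-1)^n(A-b)>0$ is enough for the KSS bound, and this does not fix the sign of $a$. The sign of $b$ is fixed by the neighbourhood of $\tau_*$.

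We now apply the theorem at the orders considered in \cite{NS}, with $z=1$ and $\zeta=0$. The coefficients $a$ and $b$ are computed in appendix \ref{app:B}.

\subsection{Four derivatives}

For $C_{\alpha\beta\gamma\delta}F^{\alpha\beta}F^{\gamma\delta}$ we find $\Delta=2E_h^2$, and the two conjectures are equivalent for all $d$ and all $\theta\leq0$. For $d=3$, $\theta=0$ this gives $\Delta=48(1-\tau)$, in agreement with \cite{MPS,Pal}.

The term $C^2$ has $A=b=8$ and does not satisfy (B). For this term $B=-(d-2)d_\theta/d$, so
\begin{equation}
\Delta=-2(d-2)\frac{d_\theta}{d}\,\nu\tau\,r_h^{2\theta/d}.
\end{equation}
For $d>2$ the sign of $B$ is opposite to the one used in the proof, which accounts for the conflict found in \cite{CLS}. At $\theta=0$, $\tau=1$ we recover $\Delta=-2(d-2)(d+1)$ \cite{KP}. For $d=3$, $\theta=0$, equation (\ref{eq:MQ}) gives $\delta M/M_0=-3\epsilon$. This agrees with eq.~(2.37) of \cite{AG} at $(b_1,b_2,b_3)=(-\frac56,1,\frac83)$, which was obtained from the corrected metric.

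\subsection{Six derivatives}

The theorem covers all terms of type $CF^4$, $C^2F^2$ and $C^3$. For the last type, write $\mathcal O=\beta_1W_1+\beta_2W_2$, using the Weyl versions of the invariants of \cite{AG},
\begin{equation}
W_1=C^{\alpha\beta}{}_{\gamma\delta}C^{\gamma\delta}{}_{\lambda\mu}C^{\lambda\mu}{}_{\alpha\beta},\qquad
W_2=C^{\alpha\beta}{}_{\gamma\delta}C^{\gamma\mu}{}_{\lambda\alpha}C^{\delta}{}_{\mu}{}^{\lambda}{}_{\beta}.
\end{equation}
Each has $a>0$ and $b<0$ for all $d\geq2$. With a negative coupling, each therefore satisfies both conjectures near extremality. In particular, $\beta_2$ is not an exception here, in contrast to \cite{NS}. Neither term alone satisfies the KSS bound at all temperatures, for either sign.

For $d=2,3$ the two pairs $(a,b)$ are proportional, so no combination with $\Delta\not\equiv0$ satisfies the bound at all temperatures. For $d\geq4$ they are independent, and a two-dimensional cone of couplings does. For example, $d=5$, $\theta=0$ gives $A=\frac1{25}(248\beta_1+58\beta_2)$, $b=-\frac15(32\beta_1+22\beta_2)$ and $P_*=P(\frac15)=\frac85$. Then
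\begin{equation}
\text{KSS:}\quad-\tfrac{11}{16}\beta_2\leq\beta_1\leq-\tfrac{13}{28}\beta_2,
\qquad\qquad\text{WGC:}\quad\beta_1\leq-\tfrac{29}{124}\beta_2 .
\end{equation}
The first region lies inside the second.

\subsection{Eight derivatives}

By part (iii), no quartic Weyl term can lower the extremal mass and respect the KSS bound at all temperatures. The term $(C^2)^2$ has $A=b=64\frac{d-1}{d+1}$ and $\kappa=-6\theta/d$. It satisfies the WGC, and
\begin{equation}
\Delta=4\,\frac{d-1}{d+1}\,d_\theta^2\,\nu^3\,\Xi_h\;\tau(3\tau-2)\big[(11d_\theta+3\kappa+8)\tau-2(5d_\theta+\kappa+2)\big].
\end{equation}
This is positive near extremality and at zero charge, and negative between its two positive roots. For $d=5$, $\theta=0$ the window is $\frac23<\tau<\frac67$.

The type IIB invariant is
\begin{equation}
W_{\rm IIB}=C^{\alpha\beta\gamma\delta}C_{\lambda\beta\gamma\mu}C_\alpha{}^{\iota\pi\lambda}C^\mu{}_{\iota\pi\delta}
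+\tfrac12C^{\alpha\delta\beta\gamma}C_{\lambda\mu\beta\gamma}C_\alpha{}^{\iota\pi\lambda}C^\mu{}_{\iota\pi\delta}.
\end{equation}
For $d=3$ it has $a=\frac5{36}$ and $b=\frac23$. At $\theta=0$,
\begin{equation}\label{eq:IIB}
\frac{\delta M}{M_0}=-\frac{395}{42}\,\epsilon,\qquad \Delta=24\,(3\tau-2)(23\tau^2-10\tau-8).
\end{equation}
At $\tau=1$ this gives the known value $120$ \cite{MPS2}, and at $\tau=0$ it gives $384$. The bound is nevertheless violated for
\[
\frac23<\tau<\frac{5+\sqrt{209}}{23}\approx0.85 .
\]
As a further check, for $\theta\neq0$ and $\tau=1$ equation (\ref{eq:D}) gives $\Delta=\frac1{72}(d_\theta\nu)^3(5-2\theta/d_\theta)r_h^{2\theta}$. This agrees with eq.~(1.6) of \cite{BCE} for an exponential potential. Equation (\ref{eq:IIB}) is not the full answer for $\mathcal N=4$ Yang-Mills theory at finite R-charge, where five-form terms \cite{Paulos5} also contribute.

Finally, consider the three quartic terms of \cite{NS} in their original Riemann form. Two of them contain the Pontryagin density. It exists only for $d=2$ and vanishes on (\ref{eq:pert}) by reflection symmetry, so these terms change neither $M$ nor $\eta/s$.

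The third is $\mathcal K^2$, with $\mathcal K=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$. For $d=5$, $\theta=0$, eliminating the Ricci tensor gives $\mathcal K=C^2+84+\frac65E^2+\frac{29}{100}E^4$. Equation (\ref{eq:Dgen}) is linear in $\mathcal O$ and applies with $h=16\mathcal K$. Its first two terms cancel, leaving
\begin{equation}
\Delta=-4\dot f\,(3\mathcal K+\dot{\mathcal K})=864\,\tau\,(3643\tau^2-5800\tau+2300).
\end{equation}
This is positive for small $\tau$ and negative at $\tau=\frac45$. So this term also violates the KSS bound at some temperature, whichever sign its coupling has.

\section{Conclusions}
\label{sec:6}

For a correction with $n$ Weyl tensors and $2k$ field strengths, the extremal mass and $\eta/s$ are given by (\ref{eq:MQ}) and (\ref{eq:D}), and they are tied together by the identity (\ref{eq:identity}). Under (A) and (B), the KSS bound at all temperatures implies the WGC at every derivative order. The two are equivalent for $n=1$. For even $n\geq4$ they hold together only if the correction changes neither quantity.

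The restrictions on the correction cannot simply be dropped. A pure Maxwell term ($n=0$) has $\Delta=0$ and can shift the mass in either direction. The term $C^2$ reverses the implication.

The implication holds for a sum over different $(n,k)$ when each summand obeys the KSS bound, but it can fail otherwise. For $d=3$, $z=1$, $\theta=0$, take $\mathcal O=C_{\alpha\beta\gamma\delta}F^{\alpha\beta}F^{\gamma\delta}(1+F^2/48)^2$. Equations (\ref{eq:Dgen}) and (\ref{eq:dM}) give
\begin{equation}
\Delta=48\tau^2(1-\tau)\geq0,\qquad
\frac{\delta M}{M_0}=16\epsilon\int_0^1u^2(3-5u)(1-u^3)^2du=\frac{4\epsilon}{21}>0 .
\end{equation}
So the theorem concerns each type of operator, and does not extend to an arbitrary effective action. We have not treated terms with derivatives of $C$, $F$ or $\phi$, or effects of second order in the couplings.

\appendix

\section{The sign of the mass integral}
\label{app:A}

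Both lemmas are immediate for even $n$. Let $n$ be odd, $p>1$ and $0<u_0<1$, and split $J_n(p,u_0)$ at $u_0$. The negative part is a Beta integral of magnitude $u_0^{p+n}\,n!/\prod_{j=0}^n(p+j)$. The positive part exceeds $u_0^{p-1}(1-u_0)^{n+1}/(n+1)$. Therefore
\begin{equation}\label{eq:crit}
\prod_{j=0}^n\Big(\frac{u_0}{1-u_0}\cdot\frac{j+1}{p+j}\Big)\leq1\qquad\Longrightarrow\qquad J_n(p,u_0)>0 .
\end{equation}
Also, $J_n$ decreases with $u_0$. The quantity $u_0^{-p}J_n$ increases with $p$, because $(u-u_0)^n\ln(u/u_0)\geq0$. Positivity is thus preserved when $p$ is raised or $u_0$ is lowered.

\paragraph{Proof of Lemma \ref{lem1}.}
By (\ref{eq:J}) it suffices to show $J_n(p,u_0)>0$. Here $u_0/(1-u_0)=(\nu-1)/(\nu-2)$, and $p>1$ by (B). The $j$-th factor in (\ref{eq:crit}) is at most one exactly when $j+\nu-1\leq\kappa+(n-1)\nu$. The strongest of these conditions is $j=n$, which reads
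\[
n-1\leq\kappa+(n-2)\nu .
\]
For $n=1$ it follows from $\kappa>\nu$. For $n\geq3$ it follows from $\kappa\geq0$ and $\nu>2$.

\paragraph{Proof of Lemma \ref{lem2}.}
Now $p=[2kd+(n-1)(d+1)]/(d-1)$ and $\bar u_0\leq\frac{d+1}{2d-1}\leq\frac23$.

For $n=1$ we have $k\geq1$ and $p>2$, so $J_1=\frac1{p+1}-\frac{\bar u_0}{p}>0$.

For $n\geq5$ we have $p>n-1$, so the product in (\ref{eq:crit}) is at most $2^{n+1}/\binom{2n-1}{n+1}$. This equals $64/84$ at $n=5$ and decreases with $n$.

For $n=3$ we have $p\geq2(d+1)/(d-1)$, and by monotonicity three cases suffice. For $d=5$, $J_3(3,\frac23)=\frac1{810}$. For $d=6$, the product in (\ref{eq:crit}) at $(p,u_0)=(\frac{14}5,\frac7{11})$ is $(\frac74)^4\frac{625}{7714}<1$. For $d\geq7$, $J_3(2,\frac8{13})=\frac7{10985}$.

\section{The coefficients $a$ and $b$}
\label{app:B}

Regard $c_{\alpha\beta}$ as a symmetric matrix with zero diagonal, and let $\Sigma=c^2$ be its matrix square. Contracting the Kronecker symbols, with sums over ordered pairs, gives
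\begin{equation}\label{eq:inv}
\begin{split}
&C_{\alpha\beta\gamma\delta}F^{\alpha\beta}F^{\gamma\delta}=-4c_{tr}E^2,\qquad C^2=2\sum c_{\alpha\beta}^2,\qquad W_1=4\sum c_{\alpha\beta}^3,\qquad W_2=\mathrm{tr}\,c^3,\\
&W_{\rm IIB}=\sum\Sigma_{\alpha\alpha}^2+2\sum c_{\alpha\beta}^2\Sigma_{\alpha\beta}-\sum c_{\alpha\beta}^4 .
\end{split}
\end{equation}
On the deformed tensor $C^2=4\frac{d-1}{d+1}w^2+16X^2$, which also determines $(C^2)^2$. Direct expansion of $W_1$ gives
\begin{equation}
a_1=\frac{8(d-1)(d^3-3d^2+2d+2)}{d^2(d+1)^2},\qquad b_1=-\frac{48(d-1)}{d(d+1)} .
\end{equation}

For $W_2$ we use the eigenvalues of $c$ at $X=0$. In units of $w/d(d+1)$ they are $0$, $(d-1)(d+2)$, $-d(d-1)$, and $-2$ with multiplicity $d-1$. The deformation connects the third eigenvector to one of the last group, with matrix element $2X$. Hence
\begin{equation}
a_2=\frac{2(d-1)(3d^2-3d-2)}{d^2(d+1)^2},\qquad b_2=-\frac{6(d^2-d+2)}{d(d+1)} .
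\end{equation}
The determinant is
\[
a_1b_2-a_2b_1=-\frac{48(d-1)(d-2)(d-3)}{d(d+1)^2}.
\]
So for $d\geq4$ every pair $(a,b)$ is realised by a cubic Weyl term.

For $W_{\rm IIB}$, take $d=3$ and $w=6$, so that $c_{tr}=3$, $c_{ti}=-1+e_iX$, $c_{ri}=-1-e_iX$ and $c_{ij}=1$. To order $X^2$, the three sums in (\ref{eq:inv}) are $336+128X^2$, $12-16X^2$ and $180+48X^2$. Thus $W_{\rm IIB}=180+48X^2$, which gives $a=\frac5{36}$ and $b=\frac23$.

\end{document}
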